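\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{Theorem*}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\sys}{sys}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Vc}{V_{\mathrm{core}}}
\newcommand{\Vr}{V_{\mathrm{ren}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

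\title[Counting geodesics by volume]{Counting closed geodesics by the volume of their canonical lift complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Removing the canonical lift of a primitive filling geodesic from the projective tangent bundle of a closed hyperbolic surface leaves a hyperbolic three-manifold. We count the geodesics of length at most $L$ for which its volume is at most $V$. When $V$ is proportional to $L$, the logarithm of this number is comparable to $V$, and the constant in the upper bound does not depend on the surface. For smaller $V$ we find it up to a logarithmic factor. Consequently, a linear lower bound for the volume holds for almost all members of every family of exponential growth. The proof reconstructs a geodesic from a number of bits proportional to the volume.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Volumes of lift complements}
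Let $X$ be a closed oriented hyperbolic surface. The tangent lines to a primitive closed geodesic $\gamma$ form a knot $\hat\gamma\subset\PT(X)$, its \emph{canonical lift}. When $\gamma$ fills, $M_\gamma=\PT(X)\setminus\hat\gamma$ is hyperbolic of finite volume, by Foulon and Hasselblatt \cite{FH}. Its volume is a mapping class group invariant of $\gamma$. We compare it with the length $\ell(\gamma)$.

\subsection{Upper bounds in terms of length}
Bergeron, Pinsky and Silberman proved the following.

\begin{Theorem*}[\cite{BPS}]
There is $B_X\ge1$ such that $\Vol(M_\gamma)\le B_X\ell(\gamma)$ for all primitive filling $\gamma$.
\end{Theorem*}

The reverse inequality fails, because Dehn twists increase the length and preserve the volume. Experiments on the modular surface nevertheless show linear growth in equidistributed families \cite{BrPS}. So the question is how often the volume is small.

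\subsection{Lower bounds}
Rodr\'iguez-Migueles \cite{RM} bounded the volume from below by the number of homotopy classes of arcs that $\gamma$ cuts out in a pants decomposition; see \cite{CRM,CRMY,HIR} for related bounds. Cremaschi, Krifka, Mart\'inez-Granado and Vargas Pallete combined his bound with multiple mixing. Their theorem is the closest earlier result to ours.

\begin{Theorem*}[\cite{CKMV}]
Suppose that $X$ is glued without twisting from copies of one pair of pants, whose limit set has dimension $\delta<1$. If $\eta>1$ and $F(\ell)=O(\ell^{\delta/2\eta})$, then the primitive filling geodesics with $\Vol(M_\gamma)\ge F(\ell(\gamma))$ have asymptotic density one.
\end{Theorem*}

In other words, for these surfaces and these thresholds below $\sqrt\ell$, there are $o(e^L/L)$ exceptions of length at most $L$.

\subsection{Statement of the theorem}
We estimate the number of exceptions on every surface, for every threshold up to the linear one. Let $N(L,V)$ be the number of primitive filling geodesics with $\ell(\gamma)\le L$ and $\Vol(M_\gamma)\le V$.

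\begin{thm}\label{main}
There is an absolute constant $C\ge1$ with the following property. For every closed hyperbolic surface $X$ there are $c_X,C_X>0$ such that, whenever $C_X\le V\le L$,
\[
c_XV\ \le\ \log N(L,V)\ \le\ \min\Bigl\{\,CV+C_X\frac{L\log\log L}{\log L},\ \ C_XV\log\frac{2L}{V}\Bigr\}.
\]
\end{thm}

Thus $\log N(L,V)$ has exact order $V$ as soon as $V\ge L\log\log L/\log L$.

\begin{cor}\label{cor}
Let $X$ be any closed hyperbolic surface.
\begin{enumerate}[(1)]
\item For $0<x\le1$,
\[
c_Xx\le\liminf_{L\to\infty}\frac{\log N(L,xL)}{L}\le\limsup_{L\to\infty}\frac{\log N(L,xL)}{L}\le Cx .
\]
\item For $0<\alpha\le1$ we have $N(L,L^\alpha)=\exp\bigl(L^{\alpha+o(1)}\bigr)$.
\item Take any family of primitive filling geodesics having at least $e^{hL-o(L)}$ members of length at most $L$, where $h>0$. All but an exponentially small proportion of these members satisfy
\[
\Vol(M_\gamma)\ge\frac{h}{2C}\,\ell(\gamma).
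\]
\end{enumerate}
\end{cor}

With $h=1$, part (3) gives a linear lower bound for generic geodesics whose slope does not depend on $X$. No equidistribution is assumed in (3), and by (1) the linear dependence on $h$ is optimal.

\begin{rem}
For fixed $V$ the theorem says that $N(L,V)$ grows at most polynomially. Dehn twists show that it is unbounded, so the factor $\log(2L/V)$ cannot be dropped throughout. We do not determine the exact order of $\log N(L,V)$ for $V$ below $L\log\log L/\log L$, nor whether the limit in (1) exists.
\end{rem}

\subsection{Short outline}
Section~\ref{sec:back} collects the background and Section~\ref{sec:outline} sketches the argument. In Section~\ref{sec:bands} we cut a fundamental cycle into pieces indexed by subwords of the Burrows--Wheeler transform \cite{BW} of $\gamma$. The pieces are kept apart by the alignment map of Bucher and Monod \cite{BM}. The simplest outcome, Corollary~\ref{runs}, is an analogue of Wilber's alternation bound for search trees \cite{Wil}. The link between such bounds and hyperbolic volume goes back to Sleator, Tarjan and Thurston \cite{STT1}.

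Section~\ref{sec:words} attaches a quasi-Fuchsian orbifold to each subword, and Section~\ref{sec:count} counts words by the volume of that orbifold. There we decrease renormalized volume, following the approach of Bridgeman, Brock and Bromberg \cite{BBB} to Brock's theorem \cite{Brock}, and then use an encoding from \cite{STT2}. Section~\ref{sec:proof} assembles the proof with the synchronizing sets of Kempa and Kociumaka \cite{KK}.

\section{Background}\label{sec:back}

\subsection{Notation}
The letter $C$ denotes absolute constants and $C_X$ denotes constants depending on $X$. Both may change from line to line.

If a group $H$ acts on a set $\mathcal S$, then $C_k(\mathcal S)_H$ is the space of real alternating chains on $(k+1)$-tuples of $\mathcal S$ modulo $H$, with the $\ell^1$-norm. We use two standard constructions. \emph{Coning}: a cycle in $C_k(\mathcal S)$ bounds a chain of no larger norm. \emph{Prisms}: the images of a $2$-cycle $\Sigma$ under two equivariant maps of vertex sets differ by the boundary of a chain of norm at most $3\|\Sigma\|$.

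\subsection{Dynamics}\label{sub:dyn}
The orbits of the geodesic flow in the universal cover of $\UT(X)$ form a plane
\[
\cO=\{(x,y)\in\RR^2:\ y<x<y+2\pi\},
\]
where $x$ and $y$ lift the forward and backward endpoints. The group $\Pi=\pi_1(\UT(X))$ acts on $\cO$, preserving both coordinate foliations and their orientations. A Markov partition by connected rectangles \cite{Rat,Bow2} lifts to a family of compact rectangles in $\cO$, on which $\Pi$ acts freely with finitely many orbits. It has the following properties.
\begin{enumerate}[(M1)]
\item A rectangle $I\times J$ has finitely many \emph{successors}. Their $x$-ranges subdivide $I$ and their $y$-ranges contain $J$. The $y$-ranges of its predecessors subdivide $J$, and their $x$-ranges contain $I$.
\item If two distinct rectangles have overlapping interiors, a chain of successors leads from one to the other.
\item Only finitely many closed orbits have a lift on a line containing a side of a rectangle. Every other closed orbit is determined by its itinerary, whose period is at most $C_X$ times the length of the orbit.
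\end{enumerate}
The \emph{letters} of an itinerary are the $\Pi$-orbits of pairs (rectangle, successor). Let $q\ge2$ be their number.

From now on $\gamma$ is primitive, filling, oriented, and not one of the exceptions in (M3). Its lifts form a closed discrete set $\Lambda\subset\cO$, with no two points on the same vertical or horizontal line. For each $\Pi$-orbit of rectangles $A$, list the points of $\Lambda\cap A$ from bottom to top and write down their next letters. We call these lists the \emph{sorted code} of $\gamma$; it is a form of the Burrows--Wheeler transform. The sorted code determines $\gamma$. Indeed, by (M1), the points in a rectangle are those sent to it by its predecessors, in a known order. So the lists determine the first return map on the points, and hence the itinerary.

We also need the following result, obtained from \cite[Definition 3.1 and Section 8]{KK} by extending one period by $4\tau$ letters.

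\begin{thm}[Synchronizing sets]\label{sync}
Given a cyclic word of length $n$ and an integer $\tau\ge1$, there is a set $\mathcal U$ of words of length $2\tau$, with at most $C(1+n/\tau)$ occurrences in total per period, such that every subword of length $3\tau-1$ containing no word of $\mathcal U$ has period at most $\tau/3$.
\end{thm}

\subsection{Topology}\label{sub:top}
Let $E_\gamma$ be the compact exterior of the orbit of $\gamma$ in $\UT(X)$. It is a Dehn filling of a double cover of $M_\gamma$. Simplicial volume is multiplicative under covers, does not increase under Dehn filling, and equals $\Vol/v_3$ for hyperbolic manifolds \cite[Section 6.5]{Th}. Since $v_3>1$, there is a real relative fundamental cycle $z$ of $E_\gamma$ with
\begin{equation}\label{eq:z}
\|z\|\le2\Vol(M_\gamma).
\end{equation}

A tuple of vertices of a tree is \emph{aligned} if it lies on a geodesic. Bucher and Monod \cite{BM} define an equivariant chain map $\Phi$ onto aligned chains that fixes aligned tuples. We need it in two degrees. If $m$ is the centre of $a,b,c$, then
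\[
\Phi(a,b,c)=(a,b,m)+(a,m,c)+(m,b,c).
\]
Four vertices can be named so that $a,b$ branch off at a vertex $P$, and $c,d$ branch off at a vertex $P'$, where $[P,P']$ is the central segment of their hull. Then
\begin{equation}\label{eq:Phi}
\Phi(a,b,c,d)=(a,P,P',d)-(a,P,P',c)-(b,P,P',d)+(b,P,P',c),
\end{equation}
which vanishes if $P=P'$. Expanding both sides verifies $\partial\Phi=\Phi\partial$.

\subsection{Geometry}\label{sub:geo}
Let $S$ be a torus with $n\ge1$ labelled cone points of the same large odd order $m$. Its hyperbolic area is less than $2\pi n$. For $Y_0,Y\in\Teich(S)$, consider the quasi-Fuchsian orbifold with conformal boundary $Y_0$ at the bottom and $Y$ at the top. Let $\Vc$ be its convex core volume and $\Vr$ its renormalized volume. Let $\phi_Y$ be the Schwarzian derivative of the Riemann map from $\HH^2$ to the top component of the domain of discontinuity. Its norm $\|\phi_Y\|_\infty$ is taken in the hyperbolic metric. The following facts are known for closed surfaces and pass to $S$ by taking a finite cover.
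\begin{enumerate}[(Q1)]
\item $\Vc-Cn\le\Vr\le\Vc$; see \cite{Sch,BBB}.
\item $\Vr$ is smooth in $Y$, and $d\Vr(\mu)=\Re\int_Y\phi_Y\mu$; see \cite{TT,KS}, and \cite{BBV} for this normalization.
\item $\|\phi_Y\|_\infty\le3/2$. If $\|\phi_Y\|_\infty\le1/4$, the Teichm\"uller distance from $Y$ to $Y_0$ is at most $C$. These are the theorems of Kraus--Nehari and Ahlfors--Weill \cite{Le}.
\end{enumerate}
Give $\Teich(S)$ the Finsler norm $\|\cdot\|_1$ dual to $\|\cdot\|_\infty$, and let $d_1$ be its distance. This norm is at most $2\pi n$ times the Teichm\"uller norm. The Bergman projection has norm at most $3$ on bounded differentials, so the harmonic representative $\mu$ of a tangent vector $v$ satisfies
\begin{equation}\label{eq:harm}
\int_Y|\mu|\,dA\le3\|v\|_1 .
\end{equation}

\section{Outline of the Main Theorem}\label{sec:outline}

The main point is the first upper bound in Theorem~\ref{main}. We describe $\gamma$ using about $C\Vol(M_\gamma)$ bits.
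\begin{enumerate}[(1)]
\item Mark about $L/\log L$ positions along $\gamma$. Sort them by their pasts, and record for each the path it follows until the next mark. Up to a small amount of extra data, this gives a list of words $w$ that determines $\gamma$.
\item A word $w$ describes a configuration of points in a rectangle. It defines a quasi-Fuchsian orbifold, of core volume $V(w)$. Propositions~\ref{cut} and~\ref{compare} give
\[
\sum_wV(w)\le C\Vol(M_\gamma)+C\sum_w|w|.
\]
\item By Theorem~\ref{kraft}, at most $e^{C(V+n)}$ words of length $n$ have $V(w)\le V$.
\end{enumerate}
The total length $\sum|w|$ is of order at most $L/\log L$, so the bound follows.

\section{Cutting the fundamental class into bands}\label{sec:bands}

\subsection{Boxes and bands}

\begin{defin}
A \emph{system of boxes} is a family of compact rectangles in $\cO$, on which $\Pi$ acts freely with finitely many orbits, together with an invariant subdivision of the $x$-range of each box into finitely many intervals, called \emph{cells}. We require that $\Lambda$ avoid the sides of the boxes and the vertical lines through endpoints of cells, and that
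\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{if two distinct boxes have overlapping interiors, then the $x$-range of one lies in a single cell of the other.}
\end{equation}
\end{defin}

The \emph{word} of a box $Q$ lists the cells of the points of $\Lambda\cap Q$, from bottom to top. A point is \emph{extreme} if it is the lowest or highest point of $\Lambda\cap Q$ over its cell. Deleting the extreme points breaks the word into pieces, and the nonempty pieces are the \emph{blocks}.

Consider a block with points $p_1,\dots,p_n$, and let $s_1<\dots<s_k$ be the cells occurring in it. Let $x_0$ be the left endpoint of $s_1$, and let $x_i$ be the right endpoint of $s_i$. The \emph{band} of the block is the rectangle $B=[x_0,x_k]\times J_B$. Here $J_B$ is a slight enlargement of the interval spanned by the heights of the $p_j$. The bands in $Q$ are disjoint, and $B\cap\Lambda=\{p_1,\dots,p_n\}$. If $p_j$ lies over $s_{i_j}$, we put $w(B)=i_1\cdots i_n$.

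\subsection{The tree of a band}
Let $\cP$ be the universal cover of $\cO\setminus\Lambda$, with a point added at each cusp. The group $G=\pi_1(E_\gamma)$ acts on it. A \emph{line} is a lift of a vertical line that misses $\Lambda$. Each line separates $\cP$, and distinct lines are disjoint.

Let $\tilde B\subset\cP$ be a lift of $B$. Its stabilizer is $F=\pi_1(B\setminus\Lambda)$. The \emph{walls} of $\tilde B$ are the lines over $x_0,\dots,x_k$ that meet $\tilde B$. Let $T$ be the tree dual to the walls, and let $f$ send a point of $\cP$ off the walls to the corresponding vertex.

Choose horizontal segments $h_0,\dots,h_n$ across $B$, with $p_j$ between $h_{j-1}$ and $h_j$, where $h_0$ and $h_n$ are the bottom and top sides. A lift of $h_j$ crosses $k+1$ walls, so it gives a geodesic $v_0,\dots,v_{k+1}$ in $T$. Let $t(j,i)$ be the $F$-orbit of $(v_0,v_i,v_{k+1})$. These orbits are distinct, since the pair $(v_0,v_{k+1})$ determines the lift of $h_j$. Put
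\[
\beta_B=\sum_{j=1}^n\bigl(t(j,i_j)-t(j-1,i_j)\bigr).
\]
Call a chain \emph{lateral} if each of its tuples lies along a lift of $h_0$ or $h_n$.

\begin{prop}\label{cut}
There are aligned chains $Z_B\in C_3(T)_F$, one for each $\Pi$-orbit of bands, such that $\partial Z_B$ is $\pm\beta_B$ plus a lateral chain, and
\[
\sum_B\|Z_B\|\le32\Vol(M_\gamma).
\]
\end{prop}

The norm estimate rests on the following lemma.

\begin{lem}\label{overlap}
Let $a,b,c,d\in\cP$. At most four lifted bands have walls $W_1,W_2,W_3$ that separate these points as $a|bcd$, $ab|cd$ and $abc|d$, respectively.
\end{lem}

\begin{proof}
Order the lines separating $a$ from $d$, starting from $a$. For each band under consideration, all lines between $W_1$ and $W_3$ meet $\tilde B$. The middle wall $W_2$ of any one band lies strictly between the outer walls of any other. In particular its $x$-coordinate is interior to the $x$-range of each of the bands.

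So $W_2$ lies over some $x_i$ with $0<i<k$. Let $U$ be the lift of the open vertical strip over $s_i$ that is adjacent to $W_2$. It lies on the $a$-side or the $d$-side of $W_2$. By symmetry it suffices to show that at most two bands have $U$ on the $a$-side, and we consider only those. No wall of $\tilde B$ enters $U$. Hence $U$ has a boundary line $W'$ with $W_1\le W'<W_2$, and $W'$ meets $\tilde B$.

For a point $p\in\Lambda\cap Q$ over $s_i$, where $Q$ is the box of $B$, lift the horizontal segment from $x_i$ to $p$, starting on $W_2$. This arc ends at a cusp and cuts $U$ in two. The line $W'$ lies on one side of it. Therefore:
\begin{equation}\label{eq:shield}
\parbox{0.8\textwidth}{two lifted bands that both meet $W_2$ and $W'$ cannot lie one strictly above and one strictly below the height of $p$.}
\end{equation}

Let $\tilde B$ and $\tilde B^*$ be two of our bands, in boxes $Q$ and $Q^*$. Name them so that the line $W'$ of $\tilde B^*$ does not come after that of $\tilde B$. Then $\tilde B^*$ meets both lines $W'$ and $W_2$ of $\tilde B$. The two extreme points over $s_i$ lie below and above $B$. By \eqref{eq:shield}, $J_{B^*}$ meets the interval between their heights, so $Q$ and $Q^*$ overlap. Each of these boxes has a cell endpoint interior to the $x$-range of the other. Thus $Q=Q^*$ by \eqref{eq:star}.

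So all the bands lie in one box. Each has only one lift meeting $W_2$. Suppose there are three, and take $U,W',W_2$ from the one of middle height. The walls of the other two lie over cell endpoints, so they do not enter $U$. Both bands therefore meet $W'$ and $W_2$. This contradicts \eqref{eq:shield} for a point $p$ of the middle band.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cut}]
The universal cover of $E_\gamma$ projects to $\cP$. Lift a relative fundamental cycle $z$, and send its interior vertices to their projections and its boundary vertices to the corresponding cusps. After a small perturbation, no vertex lies on a wall. We get a cycle $\sum z_\sigma\sigma$ in $C_3(\cP)_G$. Define
\[
Z_B=\sum_\sigma z_\sigma\sum_{g\in F\backslash G}\Phi f(g\sigma).
\]
Since lines are disjoint, the vertices of $\sigma$ can be split two against two by a line in at most one way. By Lemma~\ref{overlap}, each of the four terms in \eqref{eq:Phi} is nonzero for at most four lifted bands. So the sums are finite and $\sum_B\|Z_B\|\le16\|z\|$. The norm estimate follows from \eqref{eq:z}.

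The boundary $\partial Z_B$ does not depend on $z$. Indeed, adding the boundary of a $4$-simplex $\omega$ to $z$ changes $Z_B$ by a finite sum of the cycles $\Phi f(g\,\partial\omega)$. So we may compute it with a triangulation of $E_\gamma$ in general position. Take it so fine that every simplex lies in a flow box whose interior misses the orbit. Next to the orbit, use its left, right, upper and lower half-neighbourhoods as flow boxes. The vertices of a lifted simplex $\sigma$ then span a rectangle $\rho(\sigma)\subset\cP$ with no cusp in its interior.

If $\rho(\sigma)$ misses $\tilde B$, then all walls crossing $\rho(\sigma)$ leave $\tilde B$ through one lift of its top or bottom side, and $f(\sigma)$ is lateral. If $\rho(\sigma)$ meets $\tilde B$, then $f(\sigma)$ lies along a lift of some $h_j$. In both cases $\Phi f(\sigma)=f(\sigma)$.

The simplices of the second kind lie near the tube swept out by $B$ under the flow. Let $\Omega$ be the sum, modulo $F$, of those at times in $[-t,t]$. For large $t$, the chains $Z_B$ and $f(\Omega)$ differ by a lateral chain. A triangle of $\partial\Omega$ either has a rectangle missing $\tilde B$, and is lateral, or lies near time $\pm t$. Near time $t$ the $x$-width of its rectangle is very small, so it crosses at most one wall and contributes zero. Near time $-t$, two distinct vertices of a simplex cannot both have $x$-coordinate in $[x_0,x_k]$. This is because they have a definite unstable separation, whereas the unstable width of the tube there is $O(e^{-t})$.

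A contributing triangle therefore has one vertex to the left of $x_0$, one to the right of $x_k$, and one vertex $v$ in between. It is lateral unless $v\in\tilde B$. For fixed $v\in\tilde B$, the triangles near time $-t$ containing $v$ form the cone over a $1$-cycle in the link of $v$, each of whose vertices is on the left or on the right. We count, with signs, its edges from left to right. If $v$ is not a cusp, the count is zero and all these edges give the same triple, so they cancel. If $v$ lies over $p_j$, the $1$-cycle winds once around $p_j$. The signed counts of edges passing above and below $p_j$ are then $\pm1$ and $\mp1$, with a sign fixed by the orientation. These contribute $\pm(t(j,i_j)-t(j-1,i_j))$, as required.
\end{proof}

\begin{cor}\label{runs}
Summed over the $\Pi$-orbits of bands, the number of indices $j$ with $i_j\ne i_{j+1}$ is at most $64\Vol(M_\gamma)$.
\end{cor}

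\begin{proof}
For each such $j$, both $t(j,i_j)$ and $t(j,i_{j+1})$ have coefficient $\pm1$ in $\partial Z_B$. Also $\|\partial Z_B\|\le4\|Z_B\|$.
\end{proof}

\section{From words to quasi-Fuchsian orbifolds}\label{sec:words}

In this section and the next, a \emph{word} is a sequence $w=i_1\cdots i_n$ that uses all the letters $1,\dots,k$, for some $k$. Draw its band and glue opposite sides to get a torus. It carries $n$ \emph{horizontal curves} $h_j$ and $k$ \emph{vertical curves} $x_i$. The point $p_j$ lies in the $j$th horizontal strip and the $i_j$th vertical strip. Making each $p_j$ a cone point of order $m$ gives an orbifold $S$.

\begin{lem}\label{bent}
For large $m$ there is a quasi-Fuchsian structure on $S\times\RR$ whose convex core is bent only along the horizontal curves at the bottom, and only along the vertical curves at the top. The lengths of these curves in the respective conformal boundaries tend to zero as $m\to\infty$.
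\end{lem}

\begin{proof}
This is a case of the construction of Bonahon and Otal \cite{BO}. Take the product of the punctured torus with an interval. Declare parabolic the punctures, the horizontal curves at the bottom, and the vertical curves at the top. The two families fill, and neither contains parallel curves, so this pared manifold is acylindrical. By Thurston's theorem \cite{Mo}, its double is hyperbolic of finite volume, with totally geodesic doubling surface.

Perform orbifold Dehn filling of order $m$ on all meridians. For large $m$ the result is hyperbolic, the reflection persists, and the cores are short \cite[Chapter 5]{Th}. One half is a copy of $S\times[0,1]$ with totally geodesic faces meeting at angle $\pi/m$ along the curves. It is the required convex core. A bending curve of length $l$ gives a flat annulus of modulus $(\pi-\pi/m)/l$ in the conformal boundary, which proves the last claim.
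\end{proof}

For each $w$ fix such a structure. Take $m$ odd and so large that $1/m$ and the lengths above are small compared with the absolute constant $\eps_0$ of Section~\ref{sub:nets}. Let $V(w)$ be its convex core volume.

\begin{prop}\label{compare}
For every band $B$ with $n$ points, $V(w(B))\le C(\|Z_B\|+n)$.
\end{prop}

\begin{proof}
Let $\Delta$ be the Kleinian group. The map $B\to S$ induces a homomorphism $F\to\Delta$ and sends each wall to a lift of a vertical curve, which we orient upwards. Assign to the wall the attracting fixed point of that lift. Assign to each lifted cone point a point on its rotation axis, equivariantly.

For vertices $u_0,u_1,\dots$ in order along a geodesic of $T$, let $u_i^-$ and $u_i^+$ be the points assigned to the edges just before and just after $u_i$. Let $\theta(u_0,u_1,u_2)$ be the quadrilateral $(u_0^+,u_1^-,u_1^+,u_2^-)$, viewed as the average of its two triangulations. For an aligned quadruple $\sigma$, the edges of the four quadrilaterals in $\theta(\partial\sigma)$ cancel in pairs. By coning, $\theta(\partial Z_B)$ bounds a chain of norm at most $8\|Z_B\|$ modulo $\Delta$.

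We now write $\theta(\beta_B)$ as a difference of two surfaces. Take the rectangle around $p_j$ bounded by $h_{j-1}$, $h_j$, $x_{i_j-1}$ and $x_{i_j}$, and cone its boundary to $p_j$. Let $D_j$ be the image of this chain under our assignment of points. Vertical edges collapse, because both ends lie on one wall. Put
\[
\Sigma^v=\sum_jD_j,\qquad\Sigma^h=\Sigma^v+\theta(\beta_B).
\]
Stretch the rectangles vertically until they tile the vertical strips. This shows that $\Sigma^v$ is the image of a fundamental cycle of $S$ with at most $Cn$ triangles, each in a closed vertical strip. Its vertices are cone points or lie on vertical curves.

Next, $D_j+\theta(t(j,i_j))-\theta(t(j-1,i_j))$ is the image of the $j$th horizontal strip, with each of its two boundary curves made into a single edge. The two rectangles beside $D_j$ collapse. So $\Sigma^h$ is the image of a fundamental cycle with at most $Cn$ triangles, each in a closed horizontal strip. Its vertices are cone points or lie on horizontal curves.

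In particular $\theta(\beta_B)$ is a cycle. Hence so is the image under $\theta$ of the lateral part of $\partial Z_B$, and its norm is at most $C(\|Z_B\|+n)$. Since $h_0=h_n$ in $S$, we may translate it to be supported on the $k+1$ walls met by one lift of this segment. Different pairs of these walls have different sets of vertical strips between them, so they are inequivalent under $\Delta$. The chain is therefore a cycle before dividing by $\Delta$, and we can cone it off. Thus $\Sigma^h-\Sigma^v$ bounds a chain of norm at most $C(\|Z_B\|+n)$.

Move the vertices of $\Sigma^v$ to the corresponding bending lines and cone points on the top of the convex core. Move those of $\Sigma^h$ likewise to the bottom. The prisms have norm at most $Cn$. Each triangle now lies in a totally geodesic face, so the two cycles are fundamental cycles of the top and the bottom.

We have filled the boundary of the core by a chain of norm at most $C(\|Z_B\|+n)$. All its vertices have cyclic stabilizers, and the real homology of $\Delta$ relative to cyclic subgroups vanishes in degree three. So all fillings have the same signed volume, namely $\pm V(w(B))$. Each simplex has volume at most $v_3$, and the proposition follows.
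\end{proof}

\section{Upper bound on the number of words}\label{sec:count}

\begin{thm}\label{kraft}
At most $e^{C(V+n)}$ words $w$ of length $n$ satisfy $V(w)\le V$.
\end{thm}

We join the two conformal boundaries by a path of length at most $C(V+n)$, and then describe the path by local moves on graphs.

\subsection{A short path}

\begin{prop}\label{path}
For all $Y_0,Y\in\Teich(S)$ we have $d_1(Y_0,Y)\le C(\Vc+n)$, where $\Vc$ is the core volume of the pair.
\end{prop}

Fix $Y_0$ and write $\Vr(Y)$ for the renormalized volume. We will decrease $\Vr$ at a definite rate. The metric $d_1$ is incomplete, so we need a way to leave the thin part. The next lemma provides it. It uses the fact that an untwisted short curve is about twice as long in the three-manifold as in the boundary, which also appears in the model flow of \cite{BBV}.

\begin{lem}\label{open}
There is an absolute $\delta\in(0,1/8)$ with the following property. Given $S$, $Y_0$ and $V_0$, there are $\eps,\eta>0$ such that, if $\Vr(Y)\le V_0$ and $Y$ has a closed geodesic of length at most $\eps$, then some $Y'$ satisfies
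\[
\Vr(Y')+\delta\,d_1(Y,Y')\le\Vr(Y)-\eta .
\]
\end{lem}

\begin{proof}
Let $\alpha$ be the short primitive geodesic. Take a collar of $\alpha$ whose boundary circles have a fixed absolute length. Conformally it is a flat annulus of circumference $1$ and height $y_0$, and $y_0\to\infty$ as $\eps\to0$. For $\zeta=s+iy$ with $y\ge1$, replace it by its affine image $A$ of height $y$ and twist $s$. This gives a holomorphic family $Y_\zeta$ with $Y_{iy_0}=Y$.

\emph{Step 1: distances.} The vectors $\partial_s$ and $\partial_y$ are represented by constant Beltrami coefficients on $A$ of modulus $1/2y$. For $\partial_y$ the coefficient is $-1/2y$. Their pairing with a holomorphic quadratic differential depends only on its mean over the middle circle of $A$, where the hyperbolic density is at most $\pi/y$. So both vectors have norm at most $C/y^2$. Travelling up, across and down, we see that the region $y\ge y_1$ has $d_1$-diameter at most $C/y_1$. By (Q2) and (Q3), $\Vr$ varies by at most $C/y_1$ on it. By (Q1), $\Vc\le V_0+Cn$ on the whole family.

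\emph{Step 2: the derivative.} Let $l(\zeta)\le\pi/y$ be the length of $\alpha$ in $Y_\zeta$, and let $\lambda(\zeta)$ be its complex length in the three-dimensional orbifold. Normalize $\alpha$ to be $z\mapsto e^\lambda z$, and choose $\lambda$ to be the increment of $\log z$ along the core of $A$. Then $\lambda$ is holomorphic in $\zeta$. Put $u=2\pi/\lambda$. The flat torus $\mathbb C^*/\langle\alpha\rangle$, cut in the direction of $\alpha$, is a cylinder of circumference $1$ and height $\Re u$. It contains $A$, so $\Re u\ge y$ and $|\lambda|\le2\pi/y$.

The quasi-Fuchsian and Fuchsian charts are univalent on the strip covering $A$. Their Schwarzians in the flat coordinate are periodic, and by Kraus--Nehari they are bounded by $C$ over the squared distance to the boundary. By Fourier expansion, on the middle circle each is a constant of size $O(y^{-2})$ plus an error $O(e^{-y})$. Comparing holonomies with those of exponential maps shows that the constants are $-\lambda^2/2$ and $-l^2/2$, up to $O(e^{-y})$. Hence (Q2) gives
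\begin{equation}\label{eq:der}
\partial_y\Vr=\tfrac14\Re(\lambda^2-l^2)+O(e^{-y}).
\end{equation}

\emph{Step 3: the complex length.} We claim that there are $H$ and $y_*$, depending only on $S,Y_0,V_0$, such that
\begin{equation}\label{eq:u}
y\le\Re u\le y+H\qquad\text{for }y\ge y_* .
\end{equation}

First, $\pi/l\le y+Cn$. To see this, use the flat metric on $A$ and the hyperbolic metric of $Y$ outside $A$, rescaled so that the boundary circles match. This metric is nonpositively curved, has area at most $y+Cn$, and has the core of $A$ as a geodesic of length $1$. So every embedded annulus around $\alpha$ has modulus at most $y+Cn$, while the collar of $\alpha$ in $Y_\zeta$ has modulus at least $\pi/l-C$.

The annulus $A$ contains a straight annulus of the torus of height at least $y-C$; see \cite[Theorem 2.1]{Mc}. Let $A'$ be the complementary annulus. A straight subannulus of $A'$ that misses the limit set embeds in the annular cover of $Y_0$ or of $Y_\zeta$. In the first case its height is at most $\pi/\sys(Y_0)$. In the second it is at most $\pi/l-y+C\le Cn$. So, if $A'$ is tall, all its points lie within a distance $r=r(S,Y_0)$ of the limit set.

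Fix $t_0$, a large multiple of $r+1$. Consider the points $(z,\,t|\lambda z|)$ of the upper half-space, where $t_0\le t\le2t_0$ and $z$ lies over $A'$ at distance at least $10t_0$ from $\partial A'$. For large $y$, any half-space containing such a point contains at infinity either $\infty$ or a disc of radius $t|\lambda z|/2$ near $z$. In both cases it contains a limit point. So these points lie in the convex hull. They are moved about $1/t$ by $\alpha$, so they lie in its Margulis tube, and their quotient by $\langle\alpha\rangle$ embeds. Its volume is $3(\operatorname{height}A'-20t_0)/8t_0^2$. The bound on $\Vc$ therefore bounds the height of $A'$, proving \eqref{eq:u}.

\emph{Step 4: conclusion.} The holomorphic function $u+i\zeta$ has real part in $[0,H]$, so its derivative is $O(H/y)$ for $y\ge2y_*$. Hence, for large $y_1$, we can choose $s$ with $\Im u(s+iy_1)=0$. For $K>1$ and $y_1\le y\le Ky_1$ we then have $|u(s+iy)-y|\le CH(1+\log K)$. If $y_1$ is large in terms of $H$ and $K$, then \eqref{eq:der} gives
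\[
\partial_y\Vr\ge\frac{4\pi^2-\pi^2-o(1)}{4y^2}\ge\frac7{y^2}
\]
on this segment. Choose $\eps$ so that $y_0\ge Ky_1$, and put $Y'=Y_{s+iy_1}$. By Step 1,
\[
\Vr(Y')\le\Vr(Y)+\frac{C}{Ky_1}-\frac{7(1-1/K)}{y_1}\le\Vr(Y)-\frac2{y_1}
\]
for a large absolute $K$. Also $d_1(Y,Y')\le C/y_1$. So we can take $\eta=1/y_1$ and $\delta$ absolute.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{path}]
Say that $Y'$ is \emph{below} $Y$ if $\Vr(Y')+\delta d_1(Y,Y')\le\Vr(Y)$. This relation is closed and transitive. Suppose that $\|\phi_{Y'}\|_\infty>1/4$ for every $Y'$ below $Y$. By (Q2), each such $Y'$ has other points below it arbitrarily nearby.

Take $\eps$ and $\eta$ from Lemma~\ref{open} with $V_0=\Vr(Y)$, and let $Y'$ be below $Y$. If $\sys(Y')\le\eps$, the lemma lowers $\Vr$ by $\eta$. Otherwise, minimize $\Vr$ among the points below $Y'$ in the closed Teichm\"uller ball of radius $1$ about $Y'$. The minimum lies on the boundary sphere. By Mumford compactness, its $d_1$-distance from $Y'$ is bounded below in terms of $S$ and $\eps$. In both cases $\Vr$ drops by a fixed amount. Repeating this contradicts $\Vr\ge-Cn$.

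So some $Y'$ below $Y$ has $\|\phi_{Y'}\|_\infty\le1/4$. Then $d_1(Y,Y')\le(\Vc+Cn)/\delta$ by (Q1), and $d_1(Y',Y_0)\le Cn$ by (Q3).
\end{proof}

\subsection{Nets along a path}\label{sub:nets}
The \emph{thin part} of $Y$ consists of the points moved less than $\eps_0$ by a nontrivial deck transformation. Choose the absolute constant $\eps_0$ so small that, for large $m$, distinct components of the $2\eps_0$-thin part are more than $1000$ apart. Let $d_Y$ be the path pseudometric in which travel inside the thin part is free. Each $d_Y$-ball of radius between $1/2$ and $200$ has hyperbolic area between two positive absolute constants. So a $1$-separated set has at most $Cn$ points, and at most $C$ in any ball of radius $200$.

We use graphs of degree at most $C$, with the edge ends at each vertex numbered and with $n$ vertices tagged $p_1,\dots,p_n$. A \emph{move} replaces a connected induced subgraph with at most $C$ vertices by a graph with at most $C$ vertices. It reattaches the edges that led outside and passes on the tags. There are boundedly many types of move.

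A \emph{net} on $Y$ is such a graph whose vertices are the tagged cone points together with a $3$-separated set. We require that every point of $Y$ be within $5$ of a vertex, and that two vertices be adjacent if their distance is at most $19$, and only if it is at most $21$. Nets are connected. Two vertices of a net at distance at most $30$ are at graph distance at most $C$.

\begin{lem}\label{nets}
There are nets on $Y_0$ and $Y$ that are related by at most $C(1+d_1(Y_0,Y))$ moves.
\end{lem}

\begin{proof}
Take a piecewise smooth path $Y_s$ of nearly minimal length. Realize it by hyperbolic metrics on $S$ whose variation is the harmonic Beltrami differential $\mu_s$. Let $\nu_s=|\mu_s|\,dA$, and let $D_s(p)$ be the $d_{Y_s}$-ball of radius $100$ about $p$.

There is an absolute $c_0>0$ such that, while $\int\nu_s(D_s(p))\,ds\le c_0$, each function $\min(d_{Y_s}(p,p'),40)$ stays within $1/2$ of its initial value. Indeed, let $K$ be the part of the initial ball of radius $60$ that lies outside the $(\eps_0/100)$-thin part. As long as the metric on $K$ is $1.1$-bi-Lipschitz to the initial one, the mean value inequality gives $\sup_K|\mu_s|\le C\nu_s(D_s(p))$. By continuity, the metrics on $K$ remain $e^{Cc_0}$-bi-Lipschitz. The deeper regions cut off by $K$ are bounded by short loops, so they remain thin. The thin part near $p$ thus moves by a small distance, except that a component of small diameter may appear or disappear. A path of length at most $60$ meets at most one component. This proves the assertion for small $c_0$.

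Start with the cone points and a maximal $4$-separated set. Whenever a vertex is created, join it to all present vertices within distance $20$, and start its clock $\int\nu_s(D_s(p))\,ds$. When the clock of $p$ reaches $c_0$, delete $p$. If $p$ is a cone point, create it again. Otherwise create a maximal set of vertices within distance $5$ of $p$ that are at least $4$ from each other and from the remaining untagged vertices.

The graph is always a net. Separation and the conditions on edges follow from the assertion above, applied to the younger of two vertices. For density, assign each point to an untagged vertex within distance $4$. It stays within $5$ of that vertex until the vertex is deleted, and can then be reassigned by maximality. Each deletion changes only a ball of bounded radius in the graph, so it is a move. Finally, each point lies in at most $C$ of the balls $D_s(p)$. The number of deletions is therefore at most $(C/c_0)\int\nu_s(S)\,ds$, and \eqref{eq:harm} finishes the proof.
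\end{proof}

The next lemma is due to Sleator, Tarjan and Thurston \cite{STT2}. We recall the argument.

\begin{lem}\label{stt}
At most $e^{C(v+r)}$ tagged graphs can be obtained from a given graph with $v$ vertices by at most $r$ moves.
\end{lem}

\begin{proof}
At most $v+Cr$ vertices are ever present. For each, record the type of the move that removes it and its position in that move, or the fact that it survives. To decode, find a subgraph whose records and edge numbers match the removed graph of some type, perform that move, read the records of the new vertices, and repeat.

The first remaining move always gives a match. Conversely, given a match, consider the earliest remaining move that removes one of its vertices. All vertices of the match and the edges between them survive until then. By connectedness, that move removes exactly the match, so it commutes with the earlier remaining moves. The decoder therefore reaches the correct graph.
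\end{proof}

\begin{proof}[Proof of Theorem~\ref{kraft}]
Let $Y_0$ and $Y$ be the conformal boundaries associated with $w$. By Proposition~\ref{path} and Lemma~\ref{nets}, they carry nets related by at most $C(V+n)$ moves.

On $Y_0$ the horizontal curves are short. Each horizontal strip contains boundedly many vertices, the $j$th strip contains $p_j$, and edges join equal or neighbouring strips. So there are at most $e^{Cn}$ possible tagged nets on $Y_0$. By Lemma~\ref{stt}, there are at most $e^{C(V+n)}$ on $Y$.

On $Y$ the vertical curves are short. So the index of the vertical strip changes by $0$ or $\pm1$ modulo $k$ along each edge. Record $k$, $i_1$ and these changes, which allows at most $e^{Cn}$ possibilities. As the net is connected, this determines the strip of every $p_j$, and hence $w$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
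\emph{The lower bound.} Primitive filling geodesics have density one, by Bowen's equidistribution theorem \cite{Bow1}. So for large $V$ at least $e^{V/2B_X}$ of them have length at most $V/B_X\le L$. By \cite{BPS}, all of these have volume at most $V$.

For the upper bounds, we discard the finitely many exceptions in (M3) and count sorted codes. Let $\ell(\gamma)\le L$ and $\Vol(M_\gamma)\le V$. The sorted code has total length at most $C_XL$.

\emph{The second upper bound.} Use the Markov rectangles as boxes and the $x$-ranges of their successors as cells. Condition \eqref{eq:star} follows from (M1) and (M2). The words of the boxes form the sorted code, and there are at most $C_X$ extreme points. By Corollary~\ref{runs}, the code consists of at most $64V+C_X$ runs of equal letters. Choosing their endpoints and letters gives at most $\exp(C_XV\log(2L/V))$ codes.

\emph{The first upper bound.} Put $\tau=\lfloor\log L/(20\log q)\rfloor$ and apply Theorem~\ref{sync} to the itinerary of $\gamma$. Call a position \emph{marked} if the preceding $2\tau$ letters form a word of $\mathcal U$. There are at most $C_XL/\tau$ marked positions.

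For each chain of successors $A_{-2\tau},\dots,A_0$ spelling a word of $\mathcal U$, form a box with the $x$-range of $A_0$ and the $y$-range of $A_{-2\tau}$. Continue the chain in all possible ways, stopping at the next marked position or after $\tau$ steps, whichever comes first. The $x$-ranges of the final rectangles are the cells.

To check \eqref{eq:star}, suppose that two distinct boxes, ending at $A_0$ and $A_0'$, overlap. Then $A_0\ne A_0'$ by (M1). By (M2) we may assume that a chain leads from $A_0$ to $A_0'$. Appended to the chain of the first box, it ends with the chain of the second box, because the $y$-ranges overlap. So it reaches a marked position at $A_0'$, and the $x$-range of $A_0'$ lies in one cell of the first box.

We record three kinds of data.
\begin{enumerate}[(a)]
\item The set $\mathcal U$ and the number of occurrences of each word of length at most $3\tau$; the places and cells of the extreme points; and, for each band $B$, its number of points $n_B$, the cells occurring in it, and $\lceil V(w(B))\rceil$.
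\item The word $w(B)$ of each band.
\item The places in the sorted code, and the letters, of the \emph{breaks}. A break is a position where the preceding $3\tau-1$ letters have least period at most $\tau/3$, but the next letter does not continue that period.
\end{enumerate}

These data determine the sorted code. The positions with a given past of length at most $3\tau$ form an interval in the code, which (a) locates. Together, (a) and (b) give the words of all boxes. Suppose that the latest marked position was $j$ steps ago, with $0\le j<\tau$. The positions with the same past of length $2\tau+j$ correspond, in order, to the points of a box whose cell begins with the last $j$ letters of that past. The cell also gives the next letter. At all other positions, the preceding $3\tau-1$ letters have period at most $\tau/3$, and the next letter is given by that period or by (c).

It remains to count. By Propositions~\ref{cut} and~\ref{compare},
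\[
\sum_B\bigl(\lceil V(w(B))\rceil+n_B\bigr)\le CV+C_XL/\tau .
\]
There are at most $q^{2\tau}$ orbits of boxes, each with at most $q^{\tau}$ cells. So (a) takes at most $C_Xq^{4\tau}\log L\le C_X\sqrt L$ bits. Given (a), Theorem~\ref{kraft} leaves at most $\exp(CV+C_XL/\tau)$ choices for (b). By the periodicity lemma of Fine and Wilf, two breaks are more than $\tau$ steps apart. So there are at most $C_XL/\tau$ breaks, and at most $\exp(C_XL\log\tau/\tau)$ choices for (c). Altogether,
\[
\log N(L,V)\le CV+C_X\frac{L\log\log L}{\log L}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (1) and (2), take $V=xL$ and $V=L^\alpha$. In (3) we have $h\le1$. A member of length at most $L$ that violates the inequality has volume at most $hL/2C$. By (1), there are at most $e^{hL/2+o(L)}$ of these.
\end{proof}

\end{document}
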